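# An Approximation Scheme for Non-Preemptive Speed-Scaling on Parallel Processors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In deadline-based speed-scaling, jobs must be processed within given time windows at minimum total energy. The problem is strongly NP-hard if jobs cannot be interrupted. On two or more processors, the published polynomial-time guarantees grow with the number of jobs or with the ratio of their workloads, and the known approximation scheme takes quasi-polynomial time. We give a deterministic polynomial-time approximation scheme for every fixed number of identical processors, with arbitrary release times, deadlines and workloads.

We also consider the online problem on one processor, which has no finite competitive ratio. Predicted windows with relative error bounded below $1/2$ yield a constant ratio, and the threshold $1/2$ is sharp.

## 1 Introduction

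A processor running at speed $s$ draws power $s^\alpha$, for a constant $\alpha>1$. In the model of Yao, Demers and Shenker [16], each job $j$ has a workload $w_j>0$ that must be processed within its *window* $W_j=[r_j,d_j]$. The goal is to minimize energy.

Recent work equips online algorithms for this problem with predictions [1, 4, 5]. These algorithms start from an optimal schedule for the predicted instance, which is easy to compute when preemption is allowed. This paper studies the *non-preemptive* problem on $m$ identical processors, where even that first step is hard.

**Previous Results.** Antoniadis and Huang [2] proved strong NP-hardness and a constant approximation ratio for $m=1$. For $m\ge2$, the published polynomial-time ratios are $m^\alpha n^{(\alpha-1)/m}$ for $n$ jobs [6], and $O((w_{\max}/w_{\min})^\alpha)$ [7, 10]. Bampis, Letsios and Lucarelli [7] ask for a constant ratio. Im and Shadloo [15] obtain ratio $1+\varepsilon$ for any $m$ in time $n^{\mathrm{polylog}(n)}$.

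**Our Contribution.** Sections 3–5 prove the following.

**Theorem 1.** *For all fixed $\alpha>1$, $m\ge1$ and $\varepsilon>0$, non-preemptive speed-scaling on $m$ identical processors has a deterministic polynomial-time $(1+\varepsilon)$-approximation algorithm.*

With several processors, a long job takes a processor away from every job whose window it spans. Decisions at different time scales and speeds therefore affect each other. We use induction on $m$. A near-optimal schedule splits into *tiles*, each of which needs only $m-1$ processors once constantly many jobs are removed. Three ingredients let us find such tiles:

- LP prices determine a penalty at which any job outside the tiles can be inserted later.
- Jobs of very different speeds are handled in separate stages.
- Each stage is solved by a dynamic program whose states have $O(\log n)$ bits.

Section 6 turns to the prediction setup of Antoniadis, Jabbarzade Ganje and Shahkarami [1]. There the windows are predicted with relative error $\eta$, and $\lambda,\mu$ are confidence parameters.

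**Theorem 2.** *Let $0\le\lambda<1/2$, $0<\mu<1$ and $\varepsilon>0$. There is a polynomial-time online non-preemptive algorithm for one processor with competitive ratio at most*
$$\frac{1+\varepsilon}{((1-\mu)(1-2\lambda))^{\alpha-1}}\ \text{ if }\eta=0,\qquad \Big(\frac{\alpha}{\ln 2}\Big)^{\alpha}\Big(\frac{1+2\eta}{\mu(1-2\lambda)}\Big)^{\alpha-1}\ \text{ if }\eta\le\lambda .$$
*For $\eta_0>1/2$, no deterministic algorithm has a finite ratio on the instances with $\eta\le\eta_0$.*

### 1.1 Related Work

**Non-Preemptive Scheduling.** Huang and Ott [13] gave a quasi-polynomial scheme for laminar windows, and a time discretization that Lemma 1 adapts. The observation that an execution interval cannot contain the window of another job on its processor is used in [7, 10]. Lemma 2 and the extension of intervals in Section 6 follow [7]. Passing rounded descriptions of job sets down a tree of time intervals is the method of Im, Li, Moseley and Torng [14], whose descriptions have polylogarithmically many bits. We also use shifting [12], linear grouping [11] and packing with divisible sizes [9].

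**Scheduling with Predictions.** Bamas et al. [5] predict workloads, Antoniadis et al. [1] predict windows, and Balkanski et al. [4] predict whole instances. All three allow preemption. Shrinking the predicted windows comes from [1, 5]. The greedy analysis in Section 6 is the standard one for load balancing [3, 8].

## 2 Preliminaries

For the induction, we let the number of available processors be a piecewise constant function $\kappa(t)\in\{0,\dots,m\}$. A *schedule* gives each job a *slot* $I_j\subseteq W_j$, so that at most $\kappa(t)$ slots contain $t$ for almost every $t$. Such slots can be assigned to processors greedily. By convexity, job $j$ runs at constant speed and uses energy $e_j(I_j)=w_j^\alpha|I_j|^{1-\alpha}$.

We write $E(A)$ for the energy of a schedule $A$, and $E_A(I)$ for the part spent during $I$. Two intervals *overlap* if their intersection has positive length. An interval *encloses* $j$ if its interior contains $W_j$.

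Release times, deadlines and jumps of $\kappa$ are *breakpoints*, and $n$ bounds the numbers of jobs and of breakpoints. We assume that the instance is feasible. We also assume Theorem 1 for capacities at most $m-1$, the case of capacity $0$ being trivial.

Constants may depend on $\alpha,m,\varepsilon$, but the factors hidden in $O(\varepsilon)$ and $O(\delta)$ depend only on $\alpha$. We take $\varepsilon<1/4$ with $(1-\varepsilon)^{1-\alpha}\le2$. Evaluating powers to polynomially many bits suffices throughout.

**Discretization and Sharing.** The *grid* cuts each interval between consecutive breakpoints into $\lceil(2n+1)/\varepsilon\rceil$ equal parts. A *grid interval* has both endpoints on the grid. The next two lemmas are proved in the appendix.

**Lemma 1.** *For every schedule there is an increasing bijection of time that fixes the breakpoints and maps each slot to a grid interval of at least $1-\varepsilon$ times its length.*

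Fix a best schedule $S^*$ among those using grid intervals. Its slots are $I_j^*$, and its energy is $E^*\le(1-\varepsilon)^{1-\alpha}\mathrm{OPT}$.

**Lemma 2.** *Let $H$ be an interval. Consider jobs that $H$ does not enclose, and functions $f_j\ge0$ supported on $H\cap W_j$ with $\int f_j=w_j$. These jobs can be scheduled within $H$ on one processor with energy at most $\int(\sum_jf_j)^\alpha$.*

**Tiles.** A *tile* is a grid interval $T$, together with a job set $X_T$ and a schedule of $X_T$ within $T$. The set $X_T$ must contain every job with $W_j\subseteq T$. Its other members are *guests*.

A schedule is *thin* if removing at most $K$ jobs, its *lids*, leaves at most $m-1$ jobs running at any time. The constant $K$ is fixed in Section 3.

**Lemma 3.** *If an instance has a thin schedule of energy $E$, then a schedule of energy $(1+O(\varepsilon))E$ can be found in polynomial time.*

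*Proof.* The bijection of Lemma 1 preserves thinness, so we can enumerate the lids and their slots. Schedule the other jobs by induction, with capacity $\min\{\kappa(t)-(\text{number of lids running at }t),\,m-1\}$. ∎

## 3 Prices

For an interval $I$, let $V^*(I)$ be the optimum for the jobs enclosed by $I$ under capacity $\kappa-1$. It is infinite if no such schedule exists or if $\kappa$ vanishes on part of $I$. By induction we can compute such a schedule with energy $V(I)\le2V^*(I)$. Restricting schedules shows that $V^*$ is superadditive on non-overlapping subintervals, and that
$$V(I)\le 2E_{S^*}(I)\quad\text{whenever $I$ lies in a slot of $S^*$.}\tag{1}$$

Let $Q=O(n)$ be fixed below. Cut each grid interval in $W_j$ into $k$ equal pieces, for every $k\le Q$. Let $\mathcal I_j$ consist of the resulting pieces with $V(I)<\infty$. We solve the linear program
$$\min\sum_{j}\sum_{I\in\mathcal I_j}x_{j,I}\,(e_j(I)+V(I))\quad\text{s.t.}\quad\sum_Ix_{j,I}=1,\qquad\sum_j\sum_{I\ni t}x_{j,I}\le2m,\qquad x\ge0 .$$
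It has one capacity constraint for each segment between consecutive endpoints of these intervals. An optimal dual solution consists of numbers $\pi_j$ and a measure $y$, which we spread uniformly on each segment. It satisfies
$$\pi_j\le e_j(I)+V(I)+y(I)\qquad(I\in\mathcal I_j),\tag{2}$$
with equality when $x_{j,I}>0$.

Summing (2) over the slots of $S^*$ and using (1) gives $\sum\pi_j\le3mE^*+m\,y(\mathbb R)$. The dual value $\sum\pi_j-2m\,y(\mathbb R)$ is nonnegative. Hence
$$y(\mathbb R)\le3E^*,\qquad\sum_j\pi_j\le6mE^*.\tag{3}$$

**Lemma 4 (Insertion).** *There is a constant $C\ge1$, independent of $Q$, with the following property. Let $A$ schedule all jobs outside a set $R$, and suppose that no slot of $A$ encloses a job of $R$. Then we can compute a complete schedule of energy at most $(1+\varepsilon)E(A)+C\sum_{j\in R}\pi_j$.*

*Proof.* **Step 1: Intervals.** Choose $c\ge1$ with $(x+z)^\alpha\le2x^\alpha+cz^\alpha$ for all $x,z\ge0$. Let $q\ge4m$ be an integer constant.

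Start with the function $s=0$ and treat the jobs $j\in R$ in turn. Among the $q$ equal pieces of the members of $\mathcal I_j$, choose $I_j$ to minimize
$$c\,e_j(I)+V(I)+E_A(I)+\int_Is^\alpha .$$
Then add $w_j/|I_j|$ to $s$ on $I_j$. Let $\Phi$ be the sum of these minima. By the choice of $c$, the final $s$ satisfies $\int s^\alpha\le\Phi$.

Compare $I_j$ with a uniformly random piece of an interval drawn according to $x_{j,\cdot}$. By superadditivity and equality in (2), the first two terms have expectation at most $cq^{\alpha-1}\pi_j$. The expected number of random pieces covering a given time is at most $2m/q$. Therefore $\Phi\le cq^{\alpha-1}\sum_R\pi_j+(2m/q)(E(A)+\Phi)$, and so
$$\Phi\le2cq^{\alpha-1}\sum_R\pi_j+\frac{4m}qE(A).\tag{4}$$

**Step 2: Holes.** We create non-overlapping *holes*, treating the $I_j$ by decreasing length. If one existing hole covers at least a third of $I_j$, we assign $j$ to that part. Otherwise no hole lies inside $I_j$, since every hole has length at least $|I_j|/3$. The uncovered part of $I_j$ is then an interval of length at least $|I_j|/3$. It becomes a new hole, and $j$ is assigned to it.

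A hole is *shared* if it lies in a slot of $A$, and we fix one such slot. The other holes are *open*. Open holes cover only an initial and a final part of any slot. We call the rest of the slot its *middle*.

**Step 3: The schedule.** Suppose an open hole was created by $j$. We schedule the jobs that it encloses as in the schedule defining $V(I_j)$. This leaves one processor free throughout the hole, which we call a *lane*. The middle of every slot of $A$ is also a lane. The remaining jobs are placed as follows.

- A job of $R$ is spread uniformly over its assigned part, in the lane of its open hole or of the slot containing its shared hole.
- For a job of $A$, let $f$ be the fraction of its slot covered by open holes. If $f\le1/2$, it is spread over its middle. Otherwise it is spread over a part of its slot, of at least a quarter of the length, that lies in one open hole. It then uses the lane of that hole.

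No lane encloses a job placed in it, so Lemma 2 applies to each lane. The capacities are respected.

The enclosed jobs cost at most $\Phi$, and $A$ spends at most $\Phi$ inside the holes. Inside the holes, the total speed of the lanes is at most $3s$ plus four times the sum of at most $m$ speeds of $A$. Outside the holes, the energy of a job of $A$ grows by a factor of at most $(1-f)^{-\alpha}\le1+2^{\alpha+1}f$. Here $f$ times its energy is energy that $A$ spends inside holes.

The total is thus at most $E(A)+C_0\Phi$, where $C_0$ depends only on $\alpha$ and $m$. Take $q\ge4mC_0/\varepsilon$ and apply (4). ∎

**Penalties and Densities.** Define the *penalty* $p_j=C\pi_j$. Write $p(X)=\sum_{j\in X}p_j$, and let $P$ be the total penalty. Lemma 4 with empty $A$ gives $\mathrm{OPT}\le P$. Together with (3), this yields $E^*/2\le P\le6mCE^*$.

Let $a_j$ be the slot length at which $j$ uses energy exactly $p_j$. The *density* of $j$ is $\rho_j=p_j/a_j=(w_j/a_j)^\alpha$. We fix
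$$\delta=\frac{\varepsilon}{mC},\quad K=\Big\lceil\frac m\delta\Big\rceil,\quad Q=\Big\lceil\frac{21nC}{\delta}\Big\rceil,\quad\Gamma=(2C)^{1/(\alpha-1)},\quad D=4\Gamma C.$$
Then $\delta P\le6\varepsilon E^*$. A job is *tiny* if $p_j<\delta P/n$.

The measure $\nu=y+2E_{S^*}$ has mass at most $5E^*\le10P$. The next lemma says that the window of a dense job contains no cheap stretch.

**Lemma 5.** *Let $j$ not be tiny. Let $I\subseteq W_j$ be a grid interval that lies in a slot of $S^*$ and has $|I|\ge\Gamma a_j$. Then $\nu(I)\ge\rho_j|I|/D$.*

*Proof.* Cut $I$ into $k=\min\{Q,\lfloor|I|/(\Gamma a_j)\rfloor\}$ equal pieces. On each piece $e_j\le\pi_j/2$, so by (1) and (2) each piece has $\nu$-mass at least $\pi_j/2$. If $k=Q$, this would give $\nu(I)>10P$. Hence $k\ge|I|/(2\Gamma a_j)$, and the claim follows. ∎

Apply Lemma 5 to $I_j^*$ whenever $|I_j^*|\ge\Gamma a_j$. This gives
$$\sum_{j\text{ not tiny}}\rho_j\max\{|I_j^*|,a_j\}\le C_1P,\qquad\text{where }C_1=\Gamma+10mD.\tag{5}$$

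## 4 The Algorithm

Our last constants are
$$\phi=\delta/C_1,\qquad B=m(C_1+11)/\delta,\qquad\Lambda=2B\Gamma/(\phi\varepsilon).$$

**Bands.** Index the non-tiny jobs by $\lfloor\log_\Lambda\rho_j\rfloor$. Set aside the residue class modulo $\lceil1/\delta\rceil$ of least total penalty, which is at most $\delta P$. Each run of indices between two that are set aside defines a *band* $J_g$. Let $\rho(g)$ be the lower end of its range of densities.

If band $g$ is *faster* (denser) than the band of job $i$, then $\rho(g)\ge\Lambda\rho_i$. Within a band, the ratios $p_j/w_j$ differ by a constant factor, so the workloads differ by a factor $O(n)$.

**Plans.** Fix a band $J_g$ and two functions $\beta,\beta'$ from grid intervals to $\mathbb R\cup\{-\infty\}$. A *plan* is a family of non-overlapping grid intervals, each of which is either a tile or a *block*. A block has no jobs attached. All guests must belong to $J_g$, and no job may be a guest twice. The value of the plan is
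$$\sum_{\text{tiles }T}\big(\beta(T)+p(\text{guests of }T)-\text{energy of }T\big)+\sum_{\text{blocks }T}\beta'(T).$$

**Lemma 6 (Routing).** *In polynomial time we can compute a plan with the following guarantee. For every plan with thin tiles, value $v$ and total energy $E$, the computed plan has value at least $v-O(\varepsilon)E-O(\delta)p(J_g)$.*

We prove this in Section 5.

**Stages.** The algorithm treats the bands from fastest to slowest. Stage $g$ creates a set $N_g$ of non-overlapping tiles with guests in $J_g$. A new tile must be *admissible*: it must contain every tile of an earlier stage that it overlaps. For a tile of stage $g$, define
$$\begin{aligned}\mathrm{gain}(T)&=p(X_T)-\text{energy of }T,\\ \mathrm{net}(T)&=\mathrm{gain}(T)-\sum_{\text{earlier tiles }T'\subseteq T}\mathrm{net}(T'),\\ \mathrm{fee}(T)&=\phi\,\rho(g)\,|T|.\end{aligned}$$
The *value* of a set of such tiles is the sum of $\mathrm{net}-\mathrm{fee}$.

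Stage $g$ starts with $N_g=\emptyset$ and repeats the following round.

1. Choose $\beta$ so that an admissible tile contributes $\mathrm{net}-\mathrm{fee}$ to a plan. Set $\beta=-\infty$ on the other intervals.
2. Let $\beta'(T)$ be the value of those tiles of $N_g$ that lie in $T$ together with the windows of all their jobs.
3. Apply Lemma 6, and replace each block by the tiles counted in its $\beta'$. Remove every guest whose energy exceeds its penalty.
4. If the result beats $N_g$ by more than $\delta P/n$, adopt it and repeat. Otherwise end the stage.

After the last stage, keep the tiles that are not contained in a later tile, and let $A$ be the union of their schedules. Insert the missing jobs $R$ by Lemma 4.

The kept tiles do not overlap. Their job sets are disjoint, because a job in two of them would be a guest of both, and hence a guest twice in one stage. No window of $R$ lies in a kept tile, so Lemma 4 applies. Moreover,
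$$\sum_g\sum_{T\in N_g}\mathrm{net}(T)=\sum_{\text{kept }T}\mathrm{gain}(T)=P-E(A)-p(R)\le P.\tag{6}$$
The same bound holds at every intermediate point, and every stage has nonnegative value. Hence a stage has $O(n/\delta)$ rounds, and the fees of all created tiles sum to at most $P$.

We now build a comparison solution. It is allowed to depend on the tiles that the algorithm created.

**Lemma 7 (Structure).** *There is a family $\mathcal T^*$ of non-overlapping thin tiles with disjoint job sets, each associated with a band, such that:*

1. *the guests of a tile belong to its band;*
2. *if $T\in\mathcal T^*$ overlaps a tile $T'\in N_g$ of a faster band $g$, then $T$ contains $T'$ and the windows of all jobs of $T'$;*
3. *the total fee is at most $\delta P$, the total energy is at most $(1+O(\varepsilon))E^*$, and the total gain is at least $P-(1+O(\varepsilon))E^*$.*

*Proof.* **Step 1: Good jobs.** Let $\psi$ be the sum of the following measures:

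- the measure $\nu$;
- for each non-tiny $j$, mass $\rho_j\max\{|I_j^*|,a_j\}$ spread uniformly over $I_j^*$;
- for each tile created by the algorithm, its fee spread uniformly over it.

By (5), $\psi(\mathbb R)\le(C_1+11)P$. A job $i$ is *good* if it lies in a band, $|I_i^*|\ge a_i$, and $\psi(I_i^*)\le B\rho_i|I_i^*|$.

A job with $|I_i^*|<a_i$ has penalty below its energy in $S^*$. A job that fails only the last condition has $p_i\le\rho_i|I_i^*|<\psi(I_i^*)/B$. These jobs have total penalty at most $m\psi(\mathbb R)/B\le\delta P$. The jobs outside all bands have total penalty at most $2\delta P$.

**Step 2: Trimming.** Let $i$ be good, and put $I=I_i^*$. Call a job $h$ of a faster band *short* if $\Gamma a_h\le\varepsilon|I|$. The *obstacles* of $i$ are the interiors of:

- the slots $I_h^*$ of jobs in faster bands;
- the algorithm's tiles of faster bands;
- the windows of short jobs.

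Let $U$ be the intersection of an obstacle with $I$. We claim that $\psi(U)\ge\phi\Lambda\rho_i|U|$, unless $U$ comes from a window and is an initial or final part of $I$ of length below $\varepsilon|I|$.

For slots and tiles, the claim follows from the definition of $\psi$. For a window $W_h$ with $|U|\ge\Gamma a_h$, it follows from Lemma 5 and $\phi\le1/D$. If $|U|<\Gamma a_h$ and $W_h\subseteq I$, then $\psi(U)\ge p_h\ge\rho_h|U|/\Gamma$. The remaining case is the stated exception.

A finite family of intervals has a subfamily with the same union that covers each point at most twice. The union of the non-exceptional sets $U$ therefore has length at most
$$\frac{2\psi(I)}{\phi\Lambda\rho_i}\le\frac{\varepsilon|I|}{\Gamma}.\tag{7}$$

Let $I_i'$ run from the first to the last point of $I$ that lies in no obstacle. It is a grid interval of length at least $(1-3\varepsilon)|I|$, and *it contains every obstacle that it overlaps*. This has two consequences.

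**(a)** Suppose a faster tile $T'$ of the algorithm overlaps $I_i'$. Then $T'\subseteq I_i'$, and $|T'|\le\varepsilon|I|/\Gamma$ by (7). Each guest $h$ of $T'$ uses energy at most $p_h$, so $a_h\le|T'|$ and $h$ is short. Thus $I_i'$ contains the windows of all jobs of $T'$.

**(b)** Suppose the slot $I_h^*$ of a faster good job overlaps $I_i'$. In the same way, $a_h\le|I_h^*|\le\varepsilon|I|/\Gamma$ and $W_h\subseteq I_i'$. In particular, $I_h'$ is a proper subinterval of $I_i'$.

**Step 3: Tiles.** Let $M_1,M_2,\dots$ be the inclusion-maximal intervals among the $I_i'$, from left to right. Attach each good job $j$ to one of them that contains $I_j'$. For each $M_k$, pick one attached job with $I'_j=M_k$ as its owner.

By (b), the owners of overlapping $M_k$ lie in the same band. Also by (b), a job attached to $M_k$ either lies in the owner's band or has its window in $M_k$.

Since at most $m$ slots share a time, $M_k$ does not overlap $M_{k+m}$. Delete $m$ consecutive intervals out of every $K+m$. For some offset, the jobs attached to deleted intervals have total penalty at most $\delta P$.

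The remaining intervals form overlap-connected groups of at most $K$ members. Let the union $T$ of each group be a tile, in the band of its owners. Its jobs are those attached to the group and those with windows in $T$. Good jobs run in $I_j'$, and the others run in $I_j^*$.

The owners' slots cover $T$, so the tile is thin with the owners as lids. Property 1 was shown above, and Property 2 follows from (a). By (5), the fees sum to at most $\phi C_1P=\delta P$. Finally, the energy plus the penalty of the omitted jobs is at most $(1-3\varepsilon)^{1-\alpha}E^*+4\delta P$. ∎

*Proof of Theorem 1.* Let $\mathcal T_g^*$ be the tiles of $\mathcal T^*$ in band $g$. By Property 2 they are admissible in stage $g$, so their net gains are defined. Let $N_g'$ consist of the tiles of $N_g$ that lie inside a tile of $\mathcal T^*$ of a slower band.

In the last round of stage $g$, consider the plan whose tiles are $\mathcal T_g^*$ and whose blocks are the slower tiles of $\mathcal T^*$. By Property 2, its blocks contribute exactly the value of $N_g'$. Lemma 6 and the stopping rule give
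$$\sum_{N_g}\mathrm{net}\ \ge\ \sum_{\mathcal T_g^*}(\mathrm{net}-\mathrm{fee})+\sum_{N_g'}\mathrm{net}-O(\varepsilon)E(\mathcal T_g^*)-O(\delta)p(J_g)-\frac{\delta P}n .$$
Here we used that the fees of $N_g$ are at least those of $N_g'$.

Sum this over the at most $n$ nonempty bands. By the definition of net gain, the net terms on the right add up to the total gain of $\mathcal T^*$. Property 3 and (6) now give $E(A)+p(R)\le(1+O(\varepsilon))E^*$. By Lemma 4, the output has energy $(1+O(\varepsilon))\mathrm{OPT}$.

The algorithm makes polynomially many calls to the scheme for $m-1$, each on an instance of polynomial size. For fixed $m$ it therefore runs in polynomial time. Rescaling $\varepsilon$ completes the induction. ∎

## 5 Routing the Guests

This section proves Lemma 6. All jobs mentioned belong to $J_g$, except those whose windows lie inside a tile.

### 5.1 Rounding

Let $k=\lceil1/\varepsilon\rceil$, and measure work in units in which the smallest workload of $J_g$ is $k$. Round each workload up to a *size* $u2^i$, with integers $k\le u<2k$ and $i\ge0$. Round each penalty down to a power of $1+\delta$. We use the rounded values for guests only. This multiplies energies by $1+O(\varepsilon)$ and loses at most $\delta p(J_g)$ in penalties.

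A *class* consists of the jobs of equal size and penalty. There are $O(\log n)$ classes, and the total size $\Omega$ is polynomial. Let $\Pi$ be the largest ratio of penalty to size. Choose a constant $\xi$, with $1/\xi$ an integer, such that $\xi\Pi\Omega\le\delta p(J_g)$. It suffices to lose $O(\xi)\Pi\Omega$ in what follows.

For a multiset $X$ of sizes, let $\|X\|$ be its total. Let $h_X(u,i)$ be the total of its members $u2^{i'}$ with $i'\ge i$. Define
$$\Delta(X,Y)=\sum_u\max_i\,(h_X(u,i)-h_Y(u,i))^+ .$$
This quantity satisfies the triangle inequality and is subadditive under multiset union, which we write as $+$. The next lemma is proved in the appendix.

**Lemma 8.** *(i) After discarding members of total size at most $\Delta(X,Y)$, the multiset $X$ can be packed into bins whose sizes are the members of $Y$.*

*(ii) For $\theta=\Theta(1/\log n)$, there is a polynomial family of* coarse *multisets with the following property. Every $X$ with $\|X\|\le\Omega$ has a coarse $\tilde X$ with $\Delta(\tilde X,X)=0$ and $\Delta(X,\tilde X)\le\theta\|X\|$.*

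To *group* $N$ jobs of one class by deadline, we sort them by deadline and cut the list into at most $1/\xi$ consecutive groups of $\ell=\lceil\xi N\rceil$ jobs. The last group may be smaller. Grouping by release time is the mirror image.

**Observation 9.** *Suppose some of these jobs have slots, all of which start after all $N$ release times. After dropping fewer than $\xi N$ of these jobs, we can reassign the slots so that each ends by the earliest deadline in the group of its job.*

*Proof.* Sort the slots by right endpoint and their jobs by deadline. The $i$-th slot ends by the deadline of the $i$-th job. Give it to job $i+\ell-1$, whose group does not start before job $i$. ∎

### 5.2 The Tree

Add to the grid the midpoints of consecutive grid points. We build a binary tree of intervals, starting from the whole horizon. A node $v$ with one of these points in its interior is split at such a point $t_v$. The *home* of a grid interval is the lowest node containing it, and the split point of that node lies in the interval's interior. The home of a job is the home of its window.

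**Types.** For each node $v$ and each class, group the $N$ jobs of that class with home $v$ by deadline. Each group creates a *type* $\tau$ with *range* $[t_v,d]$, where $d$ is the group's earliest deadline. Grouping by release time similarly creates types with ranges $[r,t_v]$. The endpoint $d$ or $r$ is the type's *tip*. We write $N_\tau=N$, and $\omega_\tau$ for the size of the class. A node creates at most $M=O(\log n)$ types.

Let $v'$ be a proper descendant of the node that created $\tau$. The type is *pending* at $v'$ if its tip lies in the interior of $v'$. It *covers* $v'$ if its range contains $v'$. Otherwise its range does not overlap $v'$.

A type is *active* at the node that creates it and at the nodes where it is pending. These nodes form a path, along which its *age* is $0,1,2,\dots$. An active type is pending at no more than one child and covers no more than one child.

**Split Points.** Give each pending type weight $\text{age}+4$. At even depth, split at a weighted median of the pending tips, if there are any. Otherwise split at the median interior point. The depth $H$ of the tree is then $O(\log n)$, and we put $\theta=\xi/H$.

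Let $F(v)$ be the total pending weight at $v$. Aging multiplies a weight by at most $6/5$, and new types add at most $5M$. A child of $v$ thus has weight at most $0.6F(v)+5M$ if $v$ has even depth, and at most $1.2F(v)+5M$ otherwise. By induction, $F\le40M$ at even depths and $F\le29M$ at odd depths.

A *count* for an active type is a multiple of $\lceil\xi^2N_\tau2^{-\text{age}}\rceil$ in $[0,N_\tau]$. It has at most $2^{\text{age}+1}/\xi^2$ possible values. Since $F=O(\log n)$, *there are only polynomially many vectors of counts at each node*.

Rounding a number down to a count loses less than $\xi^2N_\tau2^{-\text{age}}$. Summed over all types and ages, and weighted by size, these losses are at most
$$\sum_\tau2\xi^2N_\tau\omega_\tau\le4\xi\Omega.\tag{8}$$

**Selections.** Let $T=[t_1,t_2]$ have home $v$. Its *left fringe* consists of the jobs with $W_j\subseteq v$ and $r_j<t_1<d_j\le t_2$. For each class, group the $N$ jobs of this fringe by deadline, and sort each group by release time. The right fringe is the mirror image.

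A *selection* for $T$ picks a final segment of every group, whose length is a multiple of $\lceil\xi^2N\rceil$. For the left fringe, these are the latest-released jobs of the group. Each $T$ has polynomially many selections.

### 5.3 The Dynamic Program

At each node we may choose one interval of the plan whose home is that node. At most two intervals chosen at proper ancestors overlap a node $v$. We call them its *boundary intervals*. A *state* at $v$ consists of:

- the boundary intervals and their selections (blocks select nothing);
- a coarse multiset $X$, the *pool*, which stands for jobs whose windows contain $v$;
- a count $x_\tau$ for every active type, which stands for jobs whose windows contain its range.

The pool is empty at the root and at the leaves. A *move* at an internal node $v$ makes the following choices.

1. It may choose an interval $T$ with home $v$ that overlaps no boundary interval. A block earns $\beta'(T)$. A tile earns $\beta(T)$ and comes with a selection. Its *fringe guests* are the selected jobs that no boundary interval has selected, and their penalties are earned.

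2. A tile also receives *dummy jobs* of three kinds:
   - for each pending type $\tau$, a count $z_\tau$ of dummies with size $\omega_\tau$ and window $\mathrm{range}(\tau)\cap T$;
   - for each class with $N$ jobs of home $v$, at most $N$ *central* dummies with window $T$, their number being a multiple of $\lceil\xi N\rceil$;
   - a multiset $Y_0$ of dummies with window $T$, consisting of a coarse multiset and at most $K$ further sizes.

   We apply Lemma 3 within $T$ to the dummies, the fringe guests and all jobs with windows in $T$, and pay the resulting energy. The move is forbidden if no schedule is found. Without a tile, $Y_0$ is empty and all $z_\tau$ are zero.

3. It chooses coarse multisets $Y_1,Y_2$ and states for the two children, with pools $X_1,X_2$ and the inherited boundary intervals.

The move earns and pays three further amounts.

- **Matching.** Consider the jobs with home $v$ that neither $T$ nor a boundary interval selects. They are matched to the $x_\tau$ copies of the types created at $v$ and to the central dummies, and the move earns the largest possible total penalty. A job may take a copy of its class whose range lies in its window. It may take a central dummy of its class if $T\subsetneq W_j$.

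- **Surplus.** For an active type $\tau$, let $x_\tau'$ be its count in the child where it is pending, or $0$ if there is none. Its surplus is $(x_\tau-x_\tau'-z_\tau)^+$, where $z_\tau=0$ for new types. If $\tau$ covers child $c$, we put that many copies of $\omega_\tau$ into a multiset $Z_c$. Otherwise we pay $\Pi\omega_\tau$ for each copy.

- **Pools.** We pay $\Pi$ times
$$\Delta(X,Y_0+Y_1+Y_2)+\Delta(Y_1+Z_1,X_1)+\Delta(Y_2+Z_2,X_2).$$

There are polynomially many states and moves. We compute the best total bottom-up.

**Lemma 10.** *A solution of the dynamic program yields a plan of at least the same value.*

*Proof.* Treat copies of types and members of pools as containers, and pass jobs down the tree. A container holds jobs whose total size is at most its own size. Their windows contain the range of the type or, for a pool, the current node.

At each node, first put the matched jobs into their containers. Send the copies of each active type to the pending child, to the tile, or to the surplus. Then use Lemma 8(i) to pack $X$ into $Y_0+Y_1+Y_2$, and $Y_c+Z_c$ into $X_c$. Discarding a container of size $\omega$ loses penalty at most $\Pi\omega$, and the move has paid for this.

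Jobs that reach a dummy run consecutively in its slot, at its speed. Their windows contain that slot and are not contained in the tile, so they are guests.

No job is a guest twice. If two tiles select a job, the higher one is a boundary interval at the home of the lower one. Likewise, every tile that selects a job is known at the job's home, so that job is not matched. ∎

**Lemma 11.** *For every plan with thin tiles, value $v_0$ and energy $E$, the dynamic program attains at least $v_0-O(\varepsilon)E-O(\xi)\Pi\Omega$.*

*Proof.* We first normalize the plan by dropping guests and exchanging guests of one class. Both operations preserve thinness.

**Step 1: Fringes.** Treat the tiles from the top of the tree downwards. We maintain that the guests of a treated tile in its fringes are exactly its fringe guests under some selection.

Consider one class in the left fringe of $T$, and apply Observation 9 to the guests of $T$ among these jobs. Each of their slots now fits every job of the same group.

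Within a group, ignore the jobs selected by boundary intervals. Suppose a guest $j$ of $T$ precedes a job $j'$ that is not a guest of $T$. Give the slot of $j$ to $j'$. If $j'$ had a slot, that slot lies to the left of $T$ in an untreated tile. It fits $j$, because $r_j\le r_{j'}$, so give it to $j$.

After these exchanges, the guests form a final segment of the jobs that are not ignored. Shortening the segment to a permitted length drops fewer than $\xi^2N$ jobs per group. The right fringe is symmetric. Each job lies in at most two fringes of the plan, so the total size dropped is at most $4\xi\Omega$.

**Step 2: Labels.** Let $j$ be any other guest of a tile $T$. The homes of $j$ and $T$ are nested. If the home of $T$ contains $W_j$, then $W_j$ extends beyond both ends of $T$ and the two homes coincide. We call such a guest central. Rounding the numbers of central guests down drops total size at most $\xi\Omega$.

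Otherwise $T$ lies on one side of the split point of $j$'s home. Apply Observation 9 for each home, class and side, which drops total size at most $2\xi\Omega$. Each remaining slot of this kind can now be *labelled* by a type whose range contains the slot and lies in the window of its job.

**Step 3: States.** Consider the slots in the tiles whose homes are in the subtree of $v$. Let $n_\tau(v)$ count those labelled $\tau$. Let $A_v$ be the multiset of sizes of those whose label covers $v$. The state at $v$ uses the actual boundary intervals, the pool $\tilde A_v$, and the numbers $n_\tau(v)$ rounded down to counts.

The move at $v$ chooses the plan's interval with home $v$, if there is one. It obtains $z_\tau$ by rounding down the number of slots labelled $\tau$ in that tile. The multiset $A_v$ splits into the parts belonging to the tile and to the two children. We obtain $Y_0,Y_1,Y_2$ from these parts by Lemma 8(ii), except that lids enter $Y_0$ unchanged.

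Since $\Delta(\tilde X,X)=0$, the coarse dummies can be packed into the slots of the non-lid guests that they replace. The instance given to Lemma 3 therefore has a thin schedule that costs no more than the tile does.

**Step 4: Losses.** The matchings miss only the jobs lost in rounding the counts of new types. The surplus of $\tau$ exceeds the number of its slots in the covered child (zero if there is none) by at most two rounding losses, those of $x_\tau'$ and $z_\tau$. By (8), all these losses cost $O(\xi)\Pi\Omega$.

Apart from this excess, the three $\Delta$-terms at $v$ sum to at most $\theta(\|A_v\|+\|A_{c_1}\|+\|A_{c_2}\|)$, where $c_1,c_2$ are the children. Each slot is counted at no more than $H$ depths. These terms therefore cost $O(\theta H)\Pi\Omega=O(\xi)\Pi\Omega$. ∎

Lemmas 10 and 11 together prove Lemma 6.

## 6 Online Scheduling with Predictions

Let $m=1$. As in [1], the algorithm knows all workloads and a predicted window $[\hat r_j,\hat d_j]$ for each job. It learns $W_j$ at time $r_j$. The error is
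$$\eta=\max_j\frac{\max\{|r_j-\hat r_j|,\,|d_j-\hat d_j|\}}{\hat d_j-\hat r_j}.$$
The speed may change during a job, but no other job may run until that job is complete.

The *core* of $j$ is its predicted window with a $\lambda$-fraction removed at each end. If $\eta\le\lambda$, the core lies in $W_j$. An interval is *safe* if its interior contains no core.

**Lemma 12.** *Let $\eta\le\lambda$. Suppose that at each time $r_j$ we choose a function $f_j\ge0$ with $\int f_j=w_j$, supported on a safe subinterval of $W_j$. Then all jobs can be scheduled online and non-preemptively at speed at most $\sum_jf_j$.*

*Proof.* Extend each chosen interval to a maximal safe interval $U_j\subseteq W_j$. Suppose $U_j$ lay in the interior of some $U_i$. Since $U_i$ is safe, it does not enclose $j$. Then $U_i\cap W_j$ would be a safe interval larger than $U_j$, a contradiction.

At speed $\sum f_j$, Earliest Deadline First is feasible for the windows $U_j$. A window that starts later never ends earlier. With ties broken by earlier start, no job is preempted. ∎

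*Proof of Theorem 2.* Each real window extends beyond its core by at most $(\lambda+\eta)/(1-2\lambda)$ times the core's length on either side. No slot of a one-processor schedule encloses a job. Shrinking every slot about its center by the factor $(1-2\lambda)/(1+2\eta)$ therefore makes it safe.

Apply this with $\eta=0$ to the schedule that Theorem 1 gives for the predicted instance. We obtain non-overlapping safe intervals $\hat I_j$, whose total energy is at most $(1+\varepsilon)(1-2\lambda)^{1-\alpha}$ times the predicted optimum.

We also simulate a greedy algorithm. At time $r_j$, it adds to its speed function the function permitted by Lemma 12 that increases its energy least. This is found by water-filling each maximal safe subinterval of $W_j$. Let $\Delta_j$ be the increase, and let $s$ be the final speed function.

Let $s^*$ be the speed function of the shrunk optimal schedule for the real instance. Comparing each greedy choice with the job's slot in that schedule, convexity gives
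$$\|s\|_\alpha^\alpha=\sum_j\Delta_j\le\|s+s^*\|_\alpha^\alpha-\|s\|_\alpha^\alpha .$$
Hence $\|s\|_\alpha\le\|s^*\|_\alpha/(2^{1/\alpha}-1)\le(\alpha/\ln2)\|s^*\|_\alpha$.

Our algorithm spreads $j$ uniformly over $\hat I_j$ if $\hat I_j\subseteq W_j$ and $(1-\mu)^{1-\alpha}e_j(\hat I_j)\le\mu^{1-\alpha}\Delta_j$. Otherwise it uses the greedy function. By convexity, any subset of the greedy functions has energy at most the sum of its $\Delta_j$. Also
$$(x+z)^\alpha\le(1-\mu)^{1-\alpha}x^\alpha+\mu^{1-\alpha}z^\alpha .$$
The energy is thus at most $\mu^{1-\alpha}\sum_j\Delta_j$. If $\eta=0$, it is also at most $(1-\mu)^{1-\alpha}\sum_je_j(\hat I_j)$. Both upper bounds follow.

For the lower bound, job 1 has workload $1$ and the correctly predicted window $[0,1]$. Job 2 has workload $x\le1/2$ and predicted window $[-L,L]$ for a large $L$. At the time $t$ when half of job 1 is done, release job 2 with window $[t,t+x]$. The error is at most $1/2+1/(2L)$.

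The algorithm must finish job 1 by time $t+x$, which costs at least $2^{-\alpha}x^{1-\alpha}$. The optimum is at most $x+4^{\alpha-1}$. Let $x\to0$. ∎

## 7 Conclusion

Non-preemptive speed-scaling has a polynomial-time approximation scheme on any fixed number of processors. On one processor, predicted windows also make the online problem constant-competitive.

The exponent of the running time grows quickly with $m$ and $1/\varepsilon$. Our induction does not give a scheme when $m$ is part of the input, and that case remains open. It also remains open whether a running time of the form $f(m,\varepsilon)\,n^{O(1)}$ is possible.

## Appendix: Omitted Proofs

*Proof of Lemma 1.* The slot endpoints cut an interval between consecutive breakpoints into at most $2n+1$ pieces. Scale each piece by $1-\varepsilon$, and round it up to a whole number of grid steps. The rounding adds at most $2n+1$ steps, which is at most an $\varepsilon$-fraction of the interval. Give any leftover to the last piece, and map the pieces linearly. ∎

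*Proof of Lemma 2.* Each window contains an endpoint of $H$. Run at speed $s=\sum f_j$. First process the jobs whose windows contain the left endpoint, in order of deadlines. Then process the others, in order of release times.

For a job $j$ of the first kind, the work of $j$ and its predecessors is at most the integral of $s$ up to $d_j$. For a job $j$ of the second kind, the work of $j$ and its successors is at most the integral of $s$ from $r_j$ onwards. So all windows are respected. Averaging the speed within each slot does not increase the energy. ∎

*Proof of Lemma 8.* We treat each value of $u$ separately.

(i) Place the members of $X$ in order of decreasing size, and discard a member if no bin has room for it. Suppose the last discarded member has size $u2^i$. By divisibility, all bins of at least that size are then completely filled by members of at least that size. The discarded total is therefore at most $h_X(u,i)-h_Y(u,i)$.

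(ii) Let $S=h_X(u,0)/u$ and $b=\max\{0,\lfloor\log_2(\theta S)\rfloor\}$, with $b=0$ if $S=0$. Round every $h_X(u,i)$ down to a multiple of $u2^b$. The values with $i\ge b$ do not change. For $i<b$, the difference between the rounded values at $i$ and $i+1$ is a multiple of $u2^i$. The rounded values therefore describe a multiset $\tilde X$.

Each value drops by at most $\theta h_X(u,0)$, which gives the two bounds on $\Delta$. The result is specified by $b$ and a non-increasing sequence of $O(\log n)$ integers in $[0,2/\theta]$. There are $2^{O(\log n)}$ such descriptions for each of the constantly many values of $u$. ∎
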